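\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\swapnumbers
\theoremstyle{plain}
\newtheorem*{thrm}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{defns}[thm]{Definitions}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Aside}
\newtheorem{eg}[thm]{Example}

\renewcommand{\labelenumi}{\roman{enumi})}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\A}{{\mathbb A}}
\renewcommand{\P}{{\mathbb P}}
\newcommand{\J}{{\mathcal J}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator*{\colim}{colim}

\title{Overconvergence is a valuative condition\\ in characteristic one}
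\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
I give a short proof of Macpherson's criteria for a morphism of integral formal $\F_1$-schemes to be separated or overconvergent, stated in terms of the developing map of a cone complex.

The proof goes through a valuative criterion, which follows from one compactness argument and needs no integrality, Noetherian or paracompactness hypothesis. The passage from valuations to cones is then a matter of linear inequalities.
\end{abstract}

\tableofcontents

\section{Introduction}

A toric variety is complete exactly when its fan covers the ambient vector space \cite[\S2.4]{Ful}. Formal schemes built from monomials, such as the degenerating Tate curve, need not have a fan. Their cones can be placed in a vector space only locally, by a \emph{developing map}. This raises a question:
\begin{equation}
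\text{\emph{When is a complex of cones that is only locally a fan complete?}}
\end{equation}
The answer, which is the main theorem of Macpherson's paper \cite{Mac}, is that the developing map should be a local homeomorphism.

The notion of completeness here is \emph{overconvergence}: maps into the formal scheme must extend across any quasi-compact open immersion $U\subseteq V$, after a modification of $V$. The difficulty is that the test space $V$ is arbitrary, so it has no cones. Much of \cite{Mac} is spent reducing to test spaces that do. The purpose of this paper is to show that no such reduction is needed.

\subsection*{Valuations over $\F_1$}

Valuation monoids have long been used to express propriety, for instance in Kato's subdivisions of fans \cite[\S9]{Kato}. Corti\~nas, Haesemeyer, Walker and Weibel \cite[\S8]{CHWW} take the valuative criterion as the definition of a proper morphism of monoid schemes of finite type. Lorscheid and Ray \cite{LR} characterise it in terms of congruence spaces.

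The result closest to our main step is that a birational morphism of finite type to an integral affine monoid scheme becomes a local isomorphism after a blow-up; see \cite[Thm.~II.1.8.1]{Ogus} and \cite[\S2.2]{ALPT}. We need an analogue for test spaces that may be formal, reducible and non-reduced, and in which the open subset $U$ is left unmodified.

\subsection{Summary of results}

The first result concerns arbitrary morphisms of formal $\F_1$-schemes.

\begin{thrm}[\ref{VAL}]
A morphism is locally separated if and only if every valuation has at most one centre. A morphism locally of finite type is overconvergent if and only if every valuation has exactly one centre.
\end{thrm}

From it I deduce the two criteria of \cite[\S7.5]{Mac}.

\begin{thrm}[\ref{SEP}]
A locally Noetherian, integral formal $\F_1$-scheme is separated if and only if its developing map is a local immersion, that is, locally injective.
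\end{thrm}

\begin{thrm}[\ref{MAIN}]
Let $f:X\to S$ be a non-boundary morphism, locally of finite type, between integral formal $\F_1$-schemes. Suppose that $S$ is locally integral over a Noetherian algebra, or over an algebra of finite type over a valuation algebra with value group in $\R$. The following are equivalent:
\begin{enumerate}
\item $f$ is overconvergent;
\item over each cone of $\Sigma_S$, the developing map of $\Sigma_X$ is a local homeomorphism;
\item $f$ is paracompact and satisfies ii).
\end{enumerate}
\end{thrm}

Macpherson's Corollary 7.24 is the equivalence of i) and iii). The proof shows that paracompactness is automatic, and it does not use his hypothesis of `enough jets'.

\subsection{Shape of the argument}

The proof in \cite{Mac} compares overconvergence in a series of topoi. It reduces in turn to finite type, reduced, quasi-integral and normal test spaces, classifies the last by cone complexes, and constructs subdivisions. I use none of these steps, and take only definitions from that paper.

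Suppose instead that an extension problem has no solution. By compactness, the charts of blow-ups on which it fails have a limit, and this limit defines a valuation. A centre of the valuation involves only finitely many functions, so it solves the problem on one of those charts. This contradiction is the whole of the existence proof (\S\ref{EXIST}).

The compactness principle is Zariski's \cite{Zar}; for monoids, compare \cite[App.~A]{TemU}. The limit is a monoid version of the semi-valuation rings in Temkin's relative Riemann--Zariski spaces \cite{TemR}. What the absence of addition buys us is that blow-ups can be indexed by finite sets, and that nilpotents and completions need no separate treatment.

\subsection{Regarding the statements}

The formulations in the introduction and in the body of \cite{Mac} differ, and some clauses cannot be kept.

\begin{itemize}
\item The body allows \emph{quasi-integral} formal schemes, where the introduction asks for integral ones. The overconvergence criterion is false in that generality (example \ref{EG_QI}). Theorem \ref{VAL} and proposition \ref{REAL} need no integrality and give a correct criterion there.
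\item The introduction paraphrases condition ii) by calling $\Sigma_X\to\Sigma_S$ a submersion. This is not equivalent (example \ref{EG_SUB}), so I use the condition from the body.
\item The separation criterion \cite[Cor.~7.21]{Mac} also asserts that the diagonal is affine, which can fail (example \ref{EG_TATE}). That corollary is stated without finiteness hypotheses. I prove its description by cones under those of \S\ref{TAME}, which cover the version in Macpherson's introduction. Theorem \ref{VAL} has no such restriction.
\end{itemize}
A convention on the topology of modifications is explained in aside \ref{CONV}.

\section{Formal $\F_1$-schemes}

\subsection{Review: formal spectra}

An \emph{algebra} is a commutative monoid $C$ with zero, together with a filter of ideals, called \emph{open}, whose intersection is $0$. It is \emph{admissible} if the powers of a finitely generated \emph{ideal of definition} form a basis of the filter. A \emph{field} is a discrete algebra consisting of a group and zero.

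The points of $\Spec C$ are the open primes. The principal open set $D(c)$ is the spectrum of $C\{c^{-1}\}$. This algebra is obtained from $C[c^{-1}]$ by collapsing $\bigcap_I I[c^{-1}]$ to zero, where $I$ runs over the open ideals, and the images of the $I[c^{-1}]$ define its topology. In particular, \emph{every element of $C\{c^{-1}\}$ is a fraction $c'/c^n$}. Formal schemes are glued from spectra, and morphisms of spectra are dual to continuous homomorphisms.

The \emph{residue field} $k(x)$ at a prime $x$ consists of zero and the units of the localisation of $C$ at $x$. The map $C\to k(x)$ has kernel $x$.

If $C\ne0$, the non-units form a point whose only neighbourhood is $\Spec C$. Thus \emph{affine formal schemes are local}: a morphism from one lands in any open set containing the image of its closed point. It follows that affine open subsets of $\Spec C$ are principal.

Throughout, $f:X\to S$ is a morphism of formal schemes glued from admissible algebras. It is \emph{locally of finite type} if, locally, $\mathcal O_X$ is generated as a monoid by $\mathcal O_S$ and finitely many elements. (I do not need $f$ to be adic.) Because affines are local, this then holds on every affine open of $X$ that maps into an affine open of $S$.

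\subsection{Review: extension problems}

\begin{defns}[{\cite[\S\S3.3, 4.1, 4.2, 4.4]{Mac}}]
Let $V$ be affine. A morphism $Y\to V$ is \emph{formally projective} if it factors through an affine morphism $Y\to\P^n_V$ such that $\mathcal O_Y$ is a finitely generated module over each standard chart. By the Segre embedding, this class is closed under fibre products over $V$.

Let $U\subseteq V$ be a quasi-compact open subset. A \emph{neighbourhood} of $U/V$ is a factorisation $U\to Y\to V$ with $Y\to V$ formally projective. A \emph{refinement} of $Y$ is a neighbourhood with a map to $Y$, under $U$ and over $V$.

An \emph{extension problem} for $f$ consists of such a pair $U/V$ over $S$ and an $S$-morphism $g:U\to X$. A \emph{solution} is an extension of $g$ to an $S$-morphism on a neighbourhood. We say that $f$ is
\begin{itemize}
\item \emph{overconvergent} if it is locally of finite type, every extension problem has a solution, and any two solutions agree on a common refinement;
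\item \emph{locally separated} if its diagonal is overconvergent, that is, if any two $S$-morphisms $V\to X$ that agree on $U$ agree on a neighbourhood of $U/V$;
\item \emph{separated} if it is locally separated and quasi-separated.
\end{itemize}
\end{defns}

Macpherson allows non-affine $V$ and asks for solutions locally on $V$. Since affines are local, that is the same condition. For the same reason, all three properties are local on $S$. \emph{From now on, $S=\Spec A$.}

\subsection{Closures}

The following construction is the formally embedded closure of \cite[\S3.1]{Mac}.

\begin{lemma}\label{CLOSURE}
Let $U\to Y$ be an affine morphism. For each affine open subset of $Y$, with preimage $\Spec L$, let $Q\subseteq L$ be the image of its algebra, with the subspace topology. The $\Spec Q$ glue to a formal scheme $\cl(U/Y)$. If $Y$ is a neighbourhood of $U/V$, then $\cl(U/Y)$ is a refinement of it.
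\end{lemma}
\begin{proof}
Let $q\in Q$. Then $Q[q^{-1}]\subseteq L[q^{-1}]$, and for each open ideal $I$ of $L$ we have
\[ (I\cap Q)[q^{-1}]=I[q^{-1}]\cap Q[q^{-1}]. \]
Hence $Q\{q^{-1}\}$ is a subalgebra of $L\{q^{-1}\}$ with the subspace topology. So the construction commutes with passage to principal open sets, and it glues. The map $\cl(U/Y)\to Y$ is affine and surjective on functions, which gives the last statement.
\end{proof}

\begin{remark}\label{CONV}
Formal schemes in \cite{Mac} are usually assumed admissible. However, these closures are among the neighbourhoods used there: they supply axiom (P4) and the canonical extensions of \cite[\S4.4.1]{Mac}. They need not be admissible. For example, take the closure of $D(s)$ in the $t$-adic spectrum of $\F_1[s,t,t^k/s^{k^2}:k\ge1]$. Every open ideal contains almost all of the irreducible elements $t^k/s^{k^2}$, so no proper open ideal is finitely generated.

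I therefore keep these closures, and impose no admissibility on neighbourhoods. It makes no difference whether one imposes it on $V$: below, necessity uses only discrete $V$, and sufficiency is proved for all $V$.
\end{remark}

\paragraph{Blow-ups}
Let $V=\Spec C$, and let $\J$ be the set of non-empty finite subsets $J\subseteq C$ with $U=\bigcup_{a\in J}D(a)$. It is non-empty, and closed under the product $JJ'=\{aa':a\in J,\ a'\in J'\}$.

Each $J\in\J$ gives homogeneous co-ordinates for a morphism $U\to\P_V^{|J|-1}$. This morphism is affine, since the chart indexed by $a$ has preimage $D(a)$. Its closure $V_J$ is a neighbourhood of $U/V$. The charts of $V_J$ are the spectra of the subalgebras
\[ C[J/a]\subseteq C\{a^{-1}\},\qquad a\in J, \]
generated by $C$ and the fractions $b/a$ with $b\in J$.

\section{Separation and overconvergence}

\subsection{Valuations}

A \emph{valuation algebra} of a field $K$ is a discrete subalgebra $R$ that contains $c$ or $c^{-1}$ for every $c\in K^\times$. It \emph{dominates} a subalgebra $P\subseteq R$ if $P\cap R^\times=P^\times$. The first lemma is standard \cite[Prop.~I.2.4.1]{Ogus}.

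\begin{lemma}\label{DOM}
Every subalgebra $P$ of a field $K$ is dominated by a valuation algebra of $K$.
\end{lemma}
\begin{proof}
By Zorn's lemma, choose $R$ maximal among the subalgebras dominating $P$. If $c\in K^\times\setminus R$, then a non-unit of $P$ becomes invertible in $R[c]$, so $c^{-n}$ is a non-unit of $R$ for some $n\ge1$. If also $c^{-1}\notin R$, then likewise some $c^m$ is a non-unit of $R$. This is impossible, since $(c^{-n})^m(c^m)^n=1$.
\end{proof}

\begin{defn}
A \emph{valuation at $x\in X$} is a valuation algebra $R$ of $k(x)$ containing the image of $A$. A \emph{centre} of $R$ is the image of the closed point under a morphism $\Spec R\to X$ extending $\Spec k(x)\to X$.
\end{defn}

Concretely, $R$ has a centre in an affine open $\Spec B$ if and only if $x\in\Spec B$ and $B\to k(x)$ lands in $R$. That centre is the preimage of the maximal ideal of $R$. In particular, the centre determines the morphism $\Spec R\to X$.

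\begin{lemma}\label{SECTION}
Let $R$ be a valuation algebra of $K$, and let $Y\to\Spec R$ be formally projective. Every $R$-morphism $\Spec K\to Y$ extends to a section $\Spec R\to Y$.
\end{lemma}
\begin{proof}
Among the homogeneous co-ordinates of $\Spec K\to\P^n_R$, choose one of which the others are $R$-multiples. The algebra of the corresponding standard chart maps into $R$. Let $\Spec Q\subseteq Y$ be the preimage of this chart. The image of $Q$ in $K$ is a finitely generated $R$-module, so it equals $Rq$ for a single $q\ne0$. As $q^2\in Rq$, we have $q\in R$. Thus $Q$ maps into $R$.
\end{proof}

\subsection{Uniqueness of extensions}

\begin{lemma}\label{RIGID}
Suppose that every valuation has at most one centre. Let $Q\subseteq L$ be an $A$-subalgebra with the subspace topology. Two $S$-morphisms $h_1,h_2:\Spec Q\to X$ that agree on $\Spec L$ are equal.
\end{lemma}
\begin{proof}
We may assume $L\ne0$. Let $K=L^\times\cup\{0\}$ be the residue field at the closed point of $\Spec L$, and let $x\in X$ be the image of that point. An element of $Q$ is a unit if and only if it becomes one in the image of $Q$ in $K$. Choose a valuation algebra of $K$ dominating this image. Its preimage in $k(x)$ is a valuation at $x$, and each $h_i$ takes the closed point of $\Spec Q$ to a centre of it.

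These two centres coincide, so $h_1$ and $h_2$ land in the same affine open $\Spec B$. The two homomorphisms $B\to Q$ agree because $Q\subseteq L$.
\end{proof}

\subsection{Existence of extensions}\label{EXIST}

\begin{prop}\label{SOLVE}
Suppose that $f$ is locally of finite type and that every valuation has exactly one centre. Then every extension problem $g:U\to X$ has a solution on some $V_J$.
\end{prop}
\begin{proof}
For $J\in\J$ and $a\in J$, call $(J,a)$ \emph{good} if $g|_{D(a)}$ extends to an $S$-morphism on $\Spec C[J/a]$. If $(J,a)$ is good, then so is $(JJ',aa')$ for any $a'\in J'\in\J$, because restriction carries $C[J/a]$ continuously into $C[JJ'/aa']$.

If $(J,a)$ is good for all $a\in J$, the extensions agree on overlaps by lemma \ref{RIGID}, and they glue to a solution on $V_J$. Suppose, for a contradiction, that no $J$ has this property.

\paragraph{Step I: a limit of bad charts}
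Given a point $(a_J)$ of the compact space $\prod_{J\in\J}J$ and a non-empty finite set $F\subseteq\J$, put
\[ J_F=\prod_{J\in F}J\in\J,\qquad a_F=\prod_{J\in F}a_J\in J_F. \]
The points for which $(J_F,a_F)$ is bad form a closed set. This set is non-empty by assumption, and it shrinks as $F$ grows. So we may fix a point $(a_J)$ for which every $(J_F,a_F)$ is bad. Write
\[ Q_F=C[J_F/a_F]\ \subseteq\ L_F=C\{a_F^{-1}\},\qquad Q=\colim_FQ_F\ \subseteq\ L=\colim_FL_F, \]
where the colimits are of abstract monoids. An empty chart is good, so no $L_F$ is zero, and hence $L\ne0$.

\paragraph{Step II: the limit is a valuation}
I claim that \emph{every $e\in L$ either lies in $Q$ or has an inverse that does}.

Write $e=c/a_F^n$ with $n\ge1$. Multiplying above and below by $a_F$, we may assume $D(c)\subseteq U$. Then $J'=J_F^n\cup\{c\}$ belongs to $\J$. Put $a'=a_{J'}$, so that $a'\in L^\times$ and $J'/a'\subseteq Q$. If $a'=c$, then $e^{-1}=a_F^n/a'\in Q$. Otherwise $a'\in J_F^n$, and
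\[ e=(c/a')\cdot(a'/a_F^n)\in Q. \]

By the claim, $Q$ contains all non-units of $L$, and it is the full preimage of a valuation algebra $R$ of the residue field $K=L^\times\cup\{0\}$.

\paragraph{Step III: its centre makes a chart good}
Since $D(a_F)$ is local, $g$ maps it into an affine open $\Spec B$. Let $x$ be the kernel of $B\to L\to K$. Elements of an ideal of definition of $B$ are topologically nilpotent, so they are not invertible in any of the non-zero algebras $L_F$. Thus $x$ is an open prime. The preimage of $R$ in $k(x)$ is a valuation at $x$; let $\Spec B'$ be an affine open containing its centre.

Choose $b\in B$ with $x\in D(b)\subseteq\Spec B'$. Then $b$ is invertible in $L$, hence in $L_F$ for large $F$. For such $F$, the map $g$ takes $D(a_F)$ into $\Spec B'$. The resulting composite $B'\to L_F\to K$ factors through $k(x)$ and lands in $R$. Therefore $B'\to L$ lands in $Q$.

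As $B'$ is finitely generated over $A$, the map $B'\to L_F$ lands in $Q_F$ once $F$ is large enough. It is continuous for the subspace topology on $Q_F$. So $(J_F,a_F)$ is good, a contradiction.
\end{proof}

\subsection{The valuative criterion}

\begin{thm}\label{VAL}
\begin{enumerate}
\item $f$ is locally separated if and only if every valuation has at most one centre.
\item If $f$ is locally of finite type, it is overconvergent if and only if every valuation has exactly one centre.
\end{enumerate}
\end{thm}
\begin{proof}
i) Suppose that centres are unique. By lemma \ref{RIGID}, two $S$-morphisms $V\to X$ that agree on $U$ agree on each chart of $V_J$.

Conversely, let $f$ be locally separated, and let $h_1,h_2:\Spec R\to X$ give centres of a valuation at $x$. Choose an affine open $\Spec B\ni x$. Both $h_i$ map some non-empty $D(r)$ into it. They agree on $D(r)$, where both are given by $B\to k(x)$. So they agree on a neighbourhood of $D(r)/\Spec R$. This neighbourhood has a section by lemma \ref{SECTION}, whence $h_1=h_2$.

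ii) Let $f$ be overconvergent. Then it is locally separated, so centres are unique. Let $R$ be a valuation at $x\in\Spec B$. Since $B$ is finitely generated over $A$, its image in $k(x)$ lies in $R[r^{-1}]$ for some non-zero $r\in R$. This defines an extension problem $D(r)\to X$ with $V=\Spec R$. Composing a solution with the section of lemma \ref{SECTION} gives a centre.

Conversely, suppose that every valuation has exactly one centre. Solutions exist by proposition \ref{SOLVE}. Given two, defined on $Y_1$ and $Y_2$, pick $J\in\J$ and put $Y=V_J\times_VY_1\times_VY_2$. Each $D(a)$, being local, maps into one standard chart of the projective space under $Y_i$, so the other charts cut out principal open subsets of $D(a)$. It follows that $U\to Y$ is affine. Then $\cl(U/Y)$ is a common refinement of $Y_1$ and $Y_2$, and the two solutions agree on it by lemma \ref{RIGID}.
\end{proof}

\section{From valuations to cones}

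An algebra $B$ is \emph{integral} if $B\setminus0$ is a cancellative monoid. A morphism is \emph{non-boundary} if its maps of algebras have zero kernel.

\subsection{Finiteness conditions}\label{TAME}

The two kinds of base in the main theorem can be treated together. Fix an Abelian group $\Gamma$ and a homomorphism $\nu:\Gamma\to\R$, and put $\Lambda=\{\nu\ge0\}\cup\{0\}$. Choose $t\in\Gamma$ with $\nu(t)>0$, or put $t=1$ if $\nu=0$. Every non-zero non-unit of $\Lambda$ divides a power of $t$, and has a power divisible by $t$.

\begin{defn}
A $\Lambda$-algebra $B$ is \emph{tame} if it has a finite subset $E\ni t$, called a \emph{frame}, such that every element of $B$ has a power of the form
\begin{equation}\label{FRAME}
\lambda\, u\, e_1\cdots e_r,\qquad \lambda\in\Lambda,\quad u\in B^\times,\quad e_i\in E.
\end{equation}
A formal scheme is tame if it is covered by spectra of tame algebras.
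\end{defn}

Tameness passes to quotients and to finitely generated extensions. It therefore passes to affine open subsets, and from $S$ to $X$ when $f$ is locally of finite type. Two tame subalgebras of a field generate a tame subalgebra.

The bases in the main theorem are tame. Indeed, in a cancellative algebra a monic equation $b^n=cb^i$ gives $b^{n-i}=c$, so an element integral over a subalgebra has a power in it. This settles the case of a valuation algebra $\Lambda$. For the other case take $\Lambda=\F_1$. A cancellative Noetherian algebra is generated by its units and the generators of its maximal ideal, because repeated division by those generators must stop.

By \eqref{FRAME}, primes of a tame algebra satisfy $x\subseteq y$ if and only if $x\cap E\subseteq y$. In particular, tame spectra are finite. Every point $x$ of a tame $X$ thus has a smallest open neighbourhood $\Spec B_x$, and $k(x)^\times=B_x^\times$. Write $y\succeq x$ if $y$ is a specialisation of $x$, that is, if $x\in\Spec B_y$.

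\subsection{Real valuations}

We use one classical fact. \emph{Let $H\subseteq\R$ be a subgroup. Consider a finite system of linear equations and strict inequalities, with integer coefficients and constant terms in $H$. If it is solvable in some totally ordered Abelian group containing $H$, then it is solvable in $\R$.} Indeed, Fourier--Motzkin elimination reduces solvability in any non-zero divisible ordered extension of $H$ to the same sign conditions on elements of $H$; see \cite[\S3.1]{Marker}.

\begin{lemma}\label{APPROX}
Let $R$ be a valuation algebra of $K$, and let $P\subseteq R$ be a tame subalgebra. There is a homomorphism $w:K^\times\to\R$ that vanishes on $P\cap R^\times$ and is positive on the other non-zero elements of $P$.
\end{lemma}
\begin{proof}
Let $\omega$ be the projection to the totally ordered group $K^\times/R^\times$, written additively. Let $G_0\subseteq K^\times$ be generated by $P^\times$ and the non-zero elements of the image of $\Lambda$. Then $\omega(G_0)$ is zero or a copy of $\nu(\Gamma)$, so we may regard it as an ordered subgroup of $\R$.

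Let $e_1,\dots,e_r$ be the non-zero elements of a frame. Choose a basis of the group of $n\in\Z^r$ with $e^n\in G_0$, and consider the system
\[ \sum_in_iz_i=\omega(e^n)\ \text{ for $n$ in the basis},\qquad z_i=0\ \text{ if }e_i\in R^\times,\qquad z_i>0\ \text{ otherwise}. \]
It is solved by $z_i=\omega(e_i)$, so it has a real solution. This extends $\omega|_{G_0}$ to a real-valued homomorphism $w$ on the group generated by $G_0$ and the $e_i$. Extend $w$ to $K^\times$, using divisibility of $\R$. It has the same sign as $\omega$ on each factor in \eqref{FRAME}, and hence on all of $P\setminus0$.
\end{proof}

A \emph{real valuation at $x$} is a homomorphism $w:k(x)^\times\to\R$ that is non-negative on the non-zero elements of the image of $A$. Its centres are those of the valuation $\{w\ge0\}\cup\{0\}$.

\begin{prop}\label{REAL}
Let $X$ and $S$ be tame over $\Lambda$.
\begin{enumerate}
\item $f$ is locally separated if and only if every real valuation has at most one centre.
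\item If $f$ is locally of finite type, it is overconvergent if and only if every real valuation has exactly one centre and every point of $X$ has finitely many specialisations.
\end{enumerate}
\end{prop}
\begin{proof}
We compare these conditions with theorem \ref{VAL}.

i) If a valuation $R$ at $x$ has centres $y$ and $y'$, apply lemma \ref{APPROX} to the algebra generated by the images of $B_y$ and $B_{y'}$. This gives a real valuation with centres $y$ and $y'$.

ii) Let $f$ be overconvergent. The valuations at $x$ form a closed, hence compact, subset of $\{0,1\}^{k(x)}$. Those with a centre in $\Spec B_y$ form an open subset, because $B_y$ is finitely generated over $A$. So finitely many of the finite sets $\Spec B_y$ contain the centres of all valuations at $x$. By lemma \ref{DOM}, every specialisation of $x$ is such a centre. Hence there are finitely many.

Conversely, suppose the conditions hold, and let $R$ be a valuation at $x$. Choose a finite set $E\subseteq k(x)^\times$ containing the non-zero images of generators of $B_y$ over $A$, for every $y\succeq x$. Let $P$ be generated by the image of $A$ and by $(E\cup E^{-1})\cap R$. Lemma \ref{APPROX} gives a real valuation $w$ such that, for $e\in E$, we have $w(e)\ge0$ if and only if $e\in R$. Let $y$ be the centre of $w$. The generators of $B_y$ then map into $R$, so $R$ has a centre. It is unique by i).
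\end{proof}

\subsection{Punctured cones and the developing map}

From now on, $f$ is a non-boundary morphism between integral formal schemes, tame over $\Lambda$. If $t=0$ in $A$, everything is tame over $\F_1$, and we replace $\Lambda$ by $\F_1$. So we may assume that no non-zero element of $\Lambda$ maps to zero, and that frames omit $0$.

Let $B$ be integral, tame and admissible, and let $M_B$ be the group of fractions of $B\setminus0$. A homomorphism $v:M_B\to\R$ that is non-negative on $B\setminus0$ has a \emph{centre}, the prime $\{0\}\cup\{b\in B\setminus 0:v(b)>0\}$. The \emph{punctured cone} $\sigma_B$ is the set of such $v$ whose centre is open, with the topology of pointwise convergence.\footnote{This is the real punctured cone of \cite[\S7.2]{Mac}, with the opposite sign convention.}

Comparing rational powers of elements of $\Gamma$ with $t$ shows that a homomorphism non-negative on $\Lambda\setminus0$ restricts to a multiple of $\nu$ on $\Gamma$. So the `relative' cones that Macpherson uses over a valuation algebra have the same real points as ours.

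Every $x\in\Spec B$ is the centre of some $v\in\sigma_B$: apply lemma \ref{DOM} to the localisation of $B$ at $x$, and then lemma \ref{APPROX} to $B$. If $x\in D(b)$ and $I$ is an ideal of definition, then $v(b)=0$, while $v$ is at least some $\epsilon>0$ on the generators of $I$. Thus $v\ge k\epsilon$ on $I^k[b^{-1}]$, and so $B\{b^{-1}\}=B[b^{-1}]$.

Write $M_x$ and $\sigma_x$ for the group and cone of $B_x$. Let $\sigma_x^\circ\subseteq\sigma_x$ be the non-empty subset with centre $x$. For $y\succeq x$ we have just seen that $B_x$ is an ordinary localisation of $B_y$. Hence $M_x=M_y$, and $\sigma_x$ is a closed face of $\sigma_y$.

\begin{defns}
The \emph{cone complex} $\Sigma_X$ is the colimit of the spaces $\sigma_x$ along these face inclusions. Its points are the pairs $(x,v)$ with $v\in\sigma_x^\circ$, and a subset is open if its trace on every cone is open.

The \emph{star} of $x$ is the set $\St(x)$ of points $(y,v)$ with $y\succeq x$. It is open: its trace on $\sigma_y$ is empty unless $y\succeq x$, and is then given by the inequalities $v(e)>0$, for those $e$ in a frame of $B_y$ that lie in the prime $x$.

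The \emph{developing map} over the cone $\sigma_A$ is given on stars by the continuous maps
\[ \delta_x:\St(x)\longrightarrow T_x=\{v\in\Hom(M_x,\R):v|_{M_A}\in\sigma_A\},\qquad (y,v)\mapsto v. \]
For $y\succeq x$ we have $T_y=T_x$, and $\delta_y$ is the restriction of $\delta_x$. We call $\delta$ locally injective, or a local homeomorphism, if every $\delta_x$ is so.
\end{defns}

For general $S$, a condition holds \emph{over each cone of $\Sigma_S$} if it holds after restriction to each affine open subset of $S$.

The next lemma says that near $\sigma_x^\circ$, the developing map records the centres of real valuations at $x$. Fix $x$ and write $G=B_x^\times=k(x)^\times$. Let $N_x\supseteq T_x$ be the space of homomorphisms $M_x\to\R$ that restrict to a multiple of $\nu$ on $\Gamma$.

Let $P$ be $A$, or $B_y$ for some $y\succeq x$, with a chosen frame. Call $v\in N_x$ \emph{positive for $P$} if $v(e)>0$ for each $e$ in the frame whose image is not in $G$. This is an open condition, and it holds on $\sigma_x^\circ$. For $P=B_y$ it also holds on $\sigma_y^\circ$.

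\begin{lemma}\label{LOCAL}
\begin{enumerate}
\item If $v$ is positive for $A$, then $v\in T_x$ if and only if $v|_G$ is a real valuation at $x$.
\item If $v$ is positive for $B_y$, then $v\in\sigma_y$ if and only if $v|_G$ is a real valuation with a centre in $\Spec B_y$. That centre is then the centre of $v$.
\item Every real valuation at $x$ is the restriction of an element of $N_x$.
\end{enumerate}
\end{lemma}
\begin{proof}
For i) and ii), the forward implications are immediate. Suppose that $v$ is positive for $P$, and non-negative on the elements of $P$ that map into $G$. We show that $v>0$ on the remaining non-zero elements. Write a power of one of them in the form \eqref{FRAME}. The factors that map into $G$ have $v\ge0$, and at least one factor does not map into $G$. If $e_i$ is such a factor, then $v(e_i)>0$. If $\lambda$ is, then $\nu(\lambda)>0$ and $t$ maps outside $G$, so $v(t)>0$ and $v(\lambda)>0$.

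Thus $v$ is non-negative on $P\setminus0$. Its centre contains the open prime $\ker(P\to k(x))$, and outside that prime it is determined by $v|_G$. This proves i) and ii).

For iii), let $w$ be a real valuation. If $t$ maps into $G$, then so does $\Gamma$, and $w$ restricts to a multiple of $\nu$; any extension to $M_x$ will do. Otherwise the preimage of $G$ in $\Gamma$ is $\Lambda^\times$, on which $w$ vanishes. Extend $w$ by zero on $\Gamma$, and then to $M_x$.
\end{proof}

\subsection{The criteria}

\begin{thm}\label{SEP}
Let $f:X\to S$ be a non-boundary morphism of integral formal schemes, tame over $\Lambda$. The following are equivalent:
\begin{enumerate}
\item $f$ is separated;
\item $f$ is locally separated;
\item over each cone of $\Sigma_S$, the developing map is injective on every star;
\item over each cone of $\Sigma_S$, the developing map is locally injective.
\end{enumerate}
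\end{thm}
\begin{proof}
We may take $S$ affine. Affine open subsets of $X$ are finite, so $f$ is quasi-separated and i)$\Leftrightarrow$ii). By proposition \ref{REAL}, ii) says that real valuations have at most one centre.

If $(y,v)$ and $(y',v)$ lie in $\St(x)$, then $y$ and $y'$ are centres of $v|_G$ by lemma \ref{LOCAL}. So ii)$\Rightarrow$iii), and clearly iii)$\Rightarrow$iv).

Suppose that a real valuation $w$ at $x$ has centres $y\ne y'$. Extend it to $v\in N_x$ and choose $p\in\sigma_x^\circ$. For small $\epsilon>0$, the point $p+\epsilon v$ is positive for $B_y$ and $B_{y'}$, and it restricts to $\epsilon w$ on $G$. By lemma \ref{LOCAL} it lies in $\sigma_y^\circ\cap\sigma_{y'}^\circ$. The distinct points $(y,p+\epsilon v)$ and $(y',p+\epsilon v)$ have the same image, and both tend to $(x,p)$ as $\epsilon\to0$. So iv) fails.
\end{proof}

Call $f$ \emph{paracompact} if, over each affine open of $S$, every affine open of $X$ meets only finitely many others. As tame spectra are finite, this says that over each affine open of $S$ every point has finitely many specialisations.

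\begin{thm}\label{MAIN}
Let $f:X\to S$ be a non-boundary morphism, locally of finite type, between integral formal schemes, with $S$ tame. The following are equivalent:
\begin{enumerate}
\item $f$ is overconvergent;
\item over each cone of $\Sigma_S$, the developing map is a local homeomorphism;
\item $f$ is paracompact and satisfies ii).
\end{enumerate}
\end{thm}
\begin{proof}
We may take $S$ affine. Under any of the conditions, theorem \ref{SEP} shows that $f$ is locally separated and that every $\delta_x$ is injective. Fix $x\in X$. The implication iii)$\Rightarrow$ii) is trivial.

i)$\Rightarrow$iii). By proposition \ref{REAL}, $f$ is paracompact and real valuations have centres. Let $O\subseteq T_x$ consist of the points that are positive for $B_y$ for all of the finitely many $y\succeq x$. It is an open neighbourhood of $\sigma_x^\circ$. For $v\in O$, the real valuation $v|_G$ has a centre $y\succeq x$, and $v\in\sigma_y^\circ$ by lemma \ref{LOCAL}. So $\delta_x^{-1}(O)\to O$ is a continuous bijection.

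By the same lemma, $O\cap\sigma_y$ is cut out of $O$ by the closed condition $v\ge0$ on $B_y\cap G$, and its points have centres $\succeq x$. On this set, the inverse of $\delta_x$ is the continuous map $\sigma_y\to\Sigma_X$. Finitely many such closed sets cover $O$, so the inverse is continuous. Every point of $\Sigma_X$ lies in some $\sigma_x^\circ$, so $\delta$ is a local homeomorphism.

ii)$\Rightarrow$i). We check the conditions of proposition \ref{REAL}. Choose $p\in\sigma_x^\circ$; the map $\delta_x$ is open.

Let $w$ be a real valuation at $x$, and extend it to $v\in N_x$. By lemma \ref{LOCAL}, $p+\epsilon v$ lies in $T_x$ for small $\epsilon>0$. It tends to $p$, so it eventually lies in the image of $\delta_x$, hence in some $\sigma_y^\circ$ with $y\succeq x$. Then $y$ is a centre of $\epsilon w$, and so of $w$.

Suppose that $x$ has infinitely many distinct specialisations $y_1,y_2,\dots\ne x$, and choose $q_n\in\sigma_{y_n}^\circ$. Elements of $T_x$ are determined by their values on a frame of $A$ and on generators of $B_x$ over $A$, so $T_x$ spans a finite-dimensional space. We can therefore choose $\epsilon_n>0$ such that the points $p_n=p+\epsilon_nq_n\in\sigma_{y_n}^\circ$ converge to $p$ in $T_x$.

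The set $\{(y_n,p_n)\}$ meets each cone in finitely many points, so it is closed in $\Sigma_X$. Its complement in $\St(x)$ is an open neighbourhood of $(x,p)$. As $\delta_x$ is open and injective, the image of this complement is a neighbourhood of $p$ containing no $p_n$. This is a contradiction.
\end{proof}

When these conditions hold, $\delta$ identifies each fibre of $\Sigma_X\to\Sigma_S$ locally with a fibre of $T_x\to\sigma_A$, which is a finite-dimensional affine space. These are the affine manifolds without boundary of \cite{Mac}.

\subsection{Limits of the statement}

\begin{eg}[Quasi-integral schemes]\label{EG_QI}
Let $B=\F_1[u^{\pm1},s]/(us=s)$. It is finitely generated and has no zero-divisors, but it is not cancellative. Its group of fractions is $s^\Z$ and its cone is a rational ray, so it has enough jets in the sense of \cite[\S6.3]{Mac}. Since $B[s^{-1}]=\F_1[s^{\pm1}]$, we can glue $\Spec B$ to $\Spec\F_1[s^{-1}]$.

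The resulting scheme has the same cone complex as $\P^1$, and its developing map is a homeomorphism. However, the closed point $(s)$ has residue field $\F_1[u^{\pm1}]$, and the valuation $\F_1[u]$ there has no centre. So the scheme is not overconvergent over $\F_1$.
\end{eg}

\begin{eg}[Submersions]\label{EG_SUB}
The diagonal $\A^1\to\A^2$ is overconvergent, but it induces the inclusion of a ray in a quadrant, which is not a submersion. In the other direction, the cone complex of the line with doubled origin is homeomorphic to $\R$. It submerses onto a point, although the scheme is not separated.
\end{eg}

\begin{eg}[Affine diagonals]\label{EG_TATE}
Take the cones spanned by $(n,1)$ and $(n+1,1)$ for $n\in\Z$, punctured at the origin, and divide by the shear $(a,b)\mapsto(a+2b,b)$. This is the complex of the formal Tate curve with two components. Its developing map is injective on stars, so it is separated. Its two maximal charts meet in a disconnected set, which cannot be affine over $\F_1$.
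\end{eg}

\begin{thebibliography}{CHWW15}

\bibitem[ALPT18]{ALPT} K.~Adiprasito, G.~Liu, I.~Pak and M.~Temkin, \emph{Log smoothness and polystability over valuation rings}, arXiv:1806.09168.

\bibitem[CHWW15]{CHWW} G.~Corti\~nas, C.~Haesemeyer, M.~E.~Walker and C.~A.~Weibel, \emph{Toric varieties, monoid schemes and cdh descent}, J. Reine Angew. Math. 698 (2015); arXiv:1106.1389.

\bibitem[Ful93]{Ful} W.~Fulton, \emph{Introduction to toric varieties}, Princeton University Press, 1993.

\bibitem[Kat94]{Kato} K.~Kato, \emph{Toric singularities}, Amer. J. Math. 116 (1994).

\bibitem[LR23]{LR} O.~Lorscheid and S.~Ray, \emph{The topological shadow of $\F_1$-geometry: congruence spaces}, arXiv:2305.12801.

\bibitem[Mac15]{Mac} A.~W.~Macpherson, \emph{Affine manifolds are rigid analytic spaces in characteristic one, I: Toric formal geometry}, arXiv:1505.07022.

\bibitem[Mar02]{Marker} D.~Marker, \emph{Model theory: an introduction}, Graduate Texts in Mathematics 217, Springer, 2002.

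\bibitem[Ogu18]{Ogus} A.~Ogus, \emph{Lectures on logarithmic algebraic geometry}, Cambridge University Press, 2018.

\bibitem[Tem11]{TemR} M.~Temkin, \emph{Relative Riemann--Zariski spaces}, Israel J. Math. 185 (2011).

\bibitem[Tem13]{TemU} M.~Temkin, \emph{Inseparable local uniformization}, J. Algebra 373 (2013); arXiv:0804.1554.

\bibitem[Zar44]{Zar} O.~Zariski, \emph{The compactness of the Riemann manifold of an abstract field of algebraic functions}, Bull. Amer. Math. Soc. 50 (1944).

\end{thebibliography}

\end{document}
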